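\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\varepsilon}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title[A short proof of the quenched exponential law]{A short proof of the quenched exponential law for random subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the quenched exponential law of Rousseau, Saussol and Varandas for hitting times in random subshifts of finite type. An average over random signs bounds the correlations of all cylinders of a given length at once. This replaces the entropy and recurrence theorems used in the original argument, and it removes the entropy from the required rate of mixing. As a further application we prove the conjecture stated in their paper.
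\end{abstract}

\maketitle

\section{Introduction}

In a dynamical system which mixes well, visits to a small set $A$ are rare and almost independent. The time of the first visit, multiplied by the measure of $A$, should therefore be almost exponential. Hirata, Saussol and Vaienti \cite{HSV} gave a general method for proving such laws. For $\alpha$-mixing processes, Abadi and Saussol obtained an exponential law for cylinders up to a correcting factor in the time scale \cite{AS1}. They later showed that this factor tends to one around typical points when the mixing is polynomial \cite{AS2}. A recent approach for interval maps uses generating functions \cite{KKP}.

For a random dynamical system one may ask for a \emph{quenched} law, valid for almost every realization of the noise. Rousseau, Saussol and Varandas \cite[Theorem~1]{RSV} proved one for random subshifts of finite type with polynomial $\alpha$-mixing. Their proof uses the Shannon--McMillan--Breiman, Ornstein--Weiss, Lebesgue density and Birkhoff theorems. It also needs a truncation of the noise space and two second moment computations, at exponential scales adjusted to the entropy.

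Later works extend the result under other hypotheses. Rousseau and Todd \cite{RT} treat all target points, assuming $\psi$-mixing along the fibres. Crimmins and Saussol \cite{CS} obtain Poisson limits with a random time scale, and include bounds on short returns among their assumptions. Random maps are studied in \cite{HRY,AHV}, by spectral methods in \cite{AFGV}, and under mixing of all orders in \cite{Au}.

Our proof of the theorem of \cite{RSV} rests on one observation. The $\alpha$-mixing coefficient bounds the covariance between a cylinder and its shift. Up to a factor $4$, it also bounds the \emph{sum} of the absolute values of these covariances over all cylinders of the same length. So the number of cylinders is irrelevant, and entropy does not enter. The errors, averaged over the target, form a convergent series, and almost sure convergence follows by Fubini's theorem. None of the four theorems above is needed, and there is no truncation.

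Several ingredients are borrowed, although all are proved below. The telescoping sum in Lemma~\ref{lem:one} comes from \cite{HSV}. Its random version, and the idea of controlling the random mean number of visits through its variance, come from \cite{RSV}. The sign inequality of Lemma~\ref{lem:signs} is folklore, and its first step is the comparison of norms found in \cite{AN}. Estimating short returns on average over the target, and replacing a short period by a multiple, are familiar devices; see Collet \cite{Co}. Our contribution is to use the sign inequality to obtain the single estimate, Lemma~\ref{lem:sum}, which controls both the short returns and the fluctuations of the noise.

The results are stated in Section~\ref{sec:statement}. Sections~\ref{sec:one} and~\ref{sec:proof} contain the whole proof of the exponential law. Section~\ref{sec:conj} is a complement on the conjecture of \cite{RSV}. We do not discuss the separate result of that paper on random maps and balls.

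\section{Statement of the results}\label{sec:statement}

Let $\theta$ be an invertible ergodic measure preserving map of a probability space $(\Omega,\PP)$, and write $\EE$ for integration against $\PP$. Let $\sigma$ be the shift on the space $X$ of sequences $x=(x_0,x_1,\dots)$ of positive integers. Consider a probability $\nu$ on $\Omega\times X$ which projects onto $\PP$ and is invariant under $(\omega,x)\mapsto(\theta\omega,\sigma x)$. Write $d\nu=d\mu_\omega\,d\PP(\omega)$ and $\mu=\EE\,\mu_\omega$. By uniqueness of the disintegration, the sample measures $\mu_\omega$ satisfy almost surely
\begin{equation}\label{eq:equiv}
\mu_\omega\circ\sigma^{-i}=\mu_{\theta^i\omega}\qquad(i\ge0).
\end{equation}
In \cite{RSV}, $\nu$ is carried by a random subshift of finite type. This means that $\mu_\omega$ lives on the sequences allowed by random finite alphabets and random transition matrices. We shall not need this restriction.

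Let $\C_n$ be the countable partition of $X$ into $n$-cylinders, according to the values of $x_0,\dots,x_{n-1}$. Let $\F_0^n$ be the $\sigma$-algebra it generates, and let $C^n(y)\in\C_n$ be the cylinder containing $y$. The hitting time of a set $A$ is $R(x,A)=\inf\{k\ge1:\sigma^kx\in A\}$.

Our hypotheses involve constants $c,h_0,C_0,q>0$ and $p\in(0,1]$, a nonnegative random variable $C\in L^p(\PP)$, and a nonnegative function $\alpha(g)=O(g^{-q})$. For all $n,m,g\ge1$, $U\in\F_0^n$, $V\in\F_0^m$ and almost every $\omega$ we require:
\begin{itemize}
\item[(I)] $|\mu(U\cap\sigma^{-n-g}V)-\mu(U)\mu(V)|\le C_0\alpha(g)$;
\item[(II)] $\mu_\omega(A)\le ce^{-h_0n}$ for every $A\in\C_n$;
\item[(III)] $|\mu_\omega(U\cap\sigma^{-n-g}V)-\mu_\omega(U)\mu_{\theta^{n+g}\omega}(V)|\le C(\omega)\alpha(g)$.
\end{itemize}
One null set serves for all $U$ and $V$, by approximation with finite unions of cylinders. By integration, the bound (II) also holds for $\mu$.

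\begin{theorem}\label{thm:main}
Assume (I), (II) and (III) with $q>2/p$. Then for $\mu$-almost every $y$, $\PP$-almost every $\omega$ and every $t\ge0$,
\begin{equation}\label{eq:law}
\lim_{n\to\infty}\mu_\omega\Big(R(\cdot,C^n(y))>\frac{t}{\mu(C^n(y))}\Big)=e^{-t}.
\end{equation}
\end{theorem}

Theorem~1 of \cite{RSV} has the same conclusion and assumes $q>\frac h{h_0}(1+\frac3p)$, where $h\ge h_0$ is the entropy. It is therefore a special case. As in that paper, dominated convergence gives the annealed law.

\begin{corollary}
Under these hypotheses, for $\mu$-almost every $y$ and every $t\ge0$, the limit \eqref{eq:law} holds with $\mu$ in place of $\mu_\omega$.
\end{corollary}

It is conjectured in \cite{RSV} that the target may also be drawn from $\mu_\omega$, which can be singular with respect to $\mu$. One additional argument gives this statement, of which we know no earlier proof.

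\begin{theorem}\label{thm:conj}
Under the hypotheses of Theorem~\ref{thm:main}, the limit \eqref{eq:law} holds for $\nu$-almost every $(\omega,y)$ and every $t\ge0$.
\end{theorem}

\section{Estimates for a single cylinder}\label{sec:one}

Put $r=pq>2$. For $j\ge0$ define
\[
P_j(U,V)=\mu(U\cap\sigma^{-j}V),\qquad
Q_j(U,V)=\EE\big[\mu_\omega(U)\,\mu_\omega(\sigma^{-j}V)\big].
\]
Both expressions are countably additive in $U$ and in $V$, with total mass one.

\begin{lemma}\label{lem:mix}
There is a constant $K$ such that, for $U\in\F_0^n$, $V\in\F_0^m$ and $j>n$, each of the quantities
\begin{gather*}
\EE\big|\mu_\omega(U\cap\sigma^{-j}V)-\mu_\omega(U)\mu_\omega(\sigma^{-j}V)\big|,\\
|P_j(U,V)-\mu(U)\mu(V)|,\qquad |Q_j(U,V)-\mu(U)\mu(V)|
\end{gather*}
is at most $K(j-n)^{-r}$.
\end{lemma}

\begin{proof}
By (III) and \eqref{eq:equiv}, the first integrand is at most $\min\{1,C\alpha(j-n)\}\le C^p\alpha(j-n)^p$. The second quantity is bounded by (I), since $q\ge r$. The third is at most the sum of the first two.
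\end{proof}

We collect all the correlations of a set $A$ with itself in one number,
\[
\Delta(A)=\sum_{j\ge1}|P_j(A,A)-\mu(A)^2|+\sum_{j\ge0}|Q_j(A,A)-\mu(A)^2|.
\]

\begin{lemma}\label{lem:one}
Let $A\in\C_n$ and $a=\mu(A)$. For integers $k\ge0$ and $g\ge1$, the random variable $M=\sum_{i=1}^k\mu_\omega(\sigma^{-i}A)$ satisfies
\begin{gather*}
\EE\big[(M-ka)^2\big]\le2k\Delta(A),\\
\EE\big|\mu_\omega(R(\cdot,A)>k)-e^{-M}\big|\le k\big(\Delta(A)+2(n+g)a^2+Kg^{-r}\big).
\end{gather*}
\end{lemma}

\begin{proof}
Write $A_i=\sigma^{-i}A$ and $u_i=\mu_\omega(A_i)$. By \eqref{eq:equiv} and the invariance of $\PP$,
\[
\EE u_i=a,\qquad \EE\,\mu_\omega(A_i\cap A_{i+j})=P_j(A,A),\qquad \EE[u_iu_{i+j}]=Q_j(A,A).
\]
Hence $\EE M=ka$ and $\var M=\sum_{i,l=1}^k\big(Q_{|i-l|}(A,A)-a^2\big)\le2k\Delta(A)$.

Let $N_i=\bigcap_{l=i}^kA_l^c$, with $N_i=X$ for $i>k$, and put $z_i=\mu_\omega(N_i)$. Then $z_1=\mu_\omega(R(\cdot,A)>k)$ and $z_{k+1}=1$, so
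\begin{equation}\label{eq:tel}
z_1-e^{-M}=\sum_{i=1}^ke^{-(u_1+\dots+u_{i-1})}\,(z_i-e^{-u_i}z_{i+1}).
\end{equation}
For $1\le i\le k$ we have $z_i=z_{i+1}-\mu_\omega(A_i\cap N_{i+1})$ and $|e^{-u_i}-1+u_i|\le u_i^2$. Therefore
\[
|z_i-e^{-u_i}z_{i+1}|\le u_i^2+|\mu_\omega(A_i\cap N_{i+1})-u_i\mu_\omega(N_{i+1})|.
\]
Put $s=n+g$. The sets $N_{i+1}$ and $N_{i+s}$ differ by a subset of $A_{i+1}\cup\dots\cup A_{i+s-1}$, so the right side is at most
\[
\sum_{j=1}^{s-1}\mu_\omega(A_i\cap A_{i+j})+\sum_{j=0}^{s-1}u_iu_{i+j}
+|\mu_\omega(A_i\cap N_{i+s})-u_i\mu_\omega(N_{i+s})|.
\]
The two sums together have expectation at most $\Delta(A)+2sa^2$. The last term has expectation at most $Kg^{-r}$ by Lemma~\ref{lem:mix}, because $A_i\in\F_0^{i+n}$ and $N_{i+s}=\sigma^{-(i+n+g)}V$ with $V$ in some $\F_0^m$. Insert these bounds in \eqref{eq:tel}.
\end{proof}

\section{Proof of the exponential law}\label{sec:proof}

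We shall use Lemma~\ref{lem:one} with $k$ of order $1/\mu(A)$, so we need $\Delta(A)/\mu(A)$ to be small for typical cylinders. This will follow from an inequality for matrices.

\begin{lemma}\label{lem:signs}
Let $(d_{vw})_{v,w\in W}$ be an absolutely summable real matrix indexed by a countable set. If $|\sum_{v\in I,w\in J}d_{vw}|\le\beta$ for all $I,J\subset W$, then $\sum_v|d_{vv}|\le4\beta$.
\end{lemma}

\begin{proof}
For any signs $\xi_v,\xi'_w\in\{-1,1\}$ we have $\sum_{v,w}\xi_v\xi'_wd_{vw}\le4\beta$, by splitting the sum according to the four values of $(\xi_v,\xi'_w)$. Take the $\xi_v$ independent and uniform. Let $\xi'_w=\xi_w$ if $d_{ww}\ge0$, and $\xi'_w=-\xi_w$ otherwise. The mean of the sum is then $\sum_v|d_{vv}|$.
\end{proof}

\begin{lemma}\label{lem:sum}
We have $\sum_{A\in\C_n}\Delta(A)=O(n^{1-r})$.
\end{lemma}

\begin{proof}
For $j>n$, Lemma~\ref{lem:mix} allows us to apply Lemma~\ref{lem:signs} to the matrix $P_j(A,B)-\mu(A)\mu(B)$ indexed by $A,B\in\C_n$. This gives
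\begin{equation}\label{eq:diag}
\sum_{A\in\C_n}|P_j(A,A)-\mu(A)^2|\le4K(j-n)^{-r},
\end{equation}
and likewise for $Q_j$. Thus the terms with $j\ge2n$ contribute $O(n^{1-r})$.

It remains to show that each $j<2n$ contributes $O(n^{-r})$, uniformly in $j$. By (II), both $\sum_A\mu(A)^2$ and $\sum_AQ_j(A,A)$ are at most $ce^{-h_0n}$. For $j\ge1$ we have
\[
\sum_{A\in\C_n}P_j(A,A)=\mu(E_{n,j}),\qquad E_{n,j}=\{x: x_{i+j}=x_i\text{ for }0\le i<n\}.
\]
We may suppose $n\ge3$. Let $\ell=\lfloor n/3\rfloor$, and let $j'$ be the least multiple of $j$ with $j'\ge2\ell$. If $x\in E_{n,j}$ and $i<\ell$, then $i+j'-j<n$, so $x_i=x_{i+j}=\dots=x_{i+j'}$. Hence $E_{n,j}\subset E_{\ell,j'}$. Using \eqref{eq:diag} for the pair $(\ell,j')$, together with (II), we get
\[
\mu(E_{n,j})\le\mu(E_{\ell,j'})\le ce^{-h_0\ell}+4K\ell^{-r}=O(n^{-r}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
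Since $r>2$, Lemma~\ref{lem:sum} gives
\[
\int_X\sum_n\frac{\Delta(C^n(y))}{\mu(C^n(y))}\,d\mu(y)\le\sum_n\sum_{A\in\C_n}\Delta(A)<\infty.
\]
So for $\mu$-almost every $y$, the numbers $a_n=\mu(C^n(y))$ are positive and $\sum_n\Delta(C^n(y))/a_n<\infty$. Fix such a $y$ and fix $t\ge0$.

Apply Lemma~\ref{lem:one} to $A=C^n(y)$, with $k_n=\lfloor t/a_n\rfloor$ and $g_n=\lceil a_n^{-1/2}\rceil$. Call $M_n$ the resulting variable $M$. Let $Z_n=\mu_\omega(R(\cdot,C^n(y))>k_n)$, which is the probability in \eqref{eq:law}. We obtain
\[
\EE\big[|Z_n-e^{-M_n}|+(M_n-k_na_n)^2\big]
\le t\Big(\frac{3\Delta(C^n(y))}{a_n}+2(n+1)a_n+2a_n^{1/2}+Ka_n^{r/2-1}\Big).
\]
The right side is summable in $n$, because $a_n\le ce^{-h_0n}$. Hence the integrand on the left is almost surely summable, and so tends to zero. As $k_na_n\to t$, we conclude that $Z_n\to e^{-t}$ almost surely.

Almost every $\omega$ thus satisfies \eqref{eq:law} for all rational $t\ge0$. Since $Z_n$ is monotone in $t$ and $e^{-t}$ is continuous, \eqref{eq:law} follows for all $t\ge0$.
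\end{proof}

\section{Targets drawn from the sample measures}\label{sec:conj}

We now prove Theorem~\ref{thm:conj}. Fix $t\ge0$. For $A\in\C_n$ with $a=\mu(A)>0$, take $k=\lfloor t/a\rfloor$ and $g=\lceil a^{-1/2}\rceil$. We keep the notation of the proof of Lemma~\ref{lem:one}, and write $Z_A=z_1$ and $M_A=M$.

A cylinder now carries the random weight $u_0=\mu_\omega(A)$. Lemma~\ref{lem:mix} decorrelates this weight only from quantities which are affine in $\mu_\omega$. We therefore replace $e^{-M_A}$ by its tangent approximation $T_A=e^{-ka}(1+ka-M_A)$, for which Taylor's formula gives
\begin{equation}\label{eq:tangent}
0\le e^{-M_A}-T_A\le(M_A-ka)^2.
\end{equation}

\begin{lemma}\label{lem:weight}
The sum of $\big|\EE[\mu_\omega(A)(Z_A-T_A)]\big|$ over all cylinders $A$ of all lengths with $\mu(A)>0$ is finite.
\end{lemma}

\begin{proof}
Put $\rho(A)=\Delta(A)+2(n+g)a^2+Kg^{-r}$. These numbers have a finite sum, by Lemma~\ref{lem:sum} and because $(\rho(A)-\Delta(A))/a$ is exponentially small in $n$, uniformly in $A$. Lemma~\ref{lem:one} and \eqref{eq:tangent} give $a\,\EE|Z_A-T_A|\le3t\rho(A)$.

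By the definition of $\Delta$ we have $|\cov(u_0,T_A)|\le\Delta(A)$. With $s=n+g$ we have $0\le z_s-Z_A\le u_1+\dots+u_{s-1}$. Also $|\cov(u_0,z_s)|\le Kg^{-r}$, by the bound on $Q_s$ in Lemma~\ref{lem:mix}. Hence
\[
|\cov(u_0,Z_A)|\le\sum_{j=1}^{s-1}\big(Q_j(A,A)+a^2\big)+Kg^{-r}\le\rho(A).
\]
Altogether $|\EE[u_0(Z_A-T_A)]|\le(3t+2)\rho(A)$.
\end{proof}

To use this signed estimate we need a lower bound on $Z_A$ which is uniform in $A$. Short returns play no part in such a bound, and the classical blocking argument provides it.

\begin{lemma}\label{lem:lower}
There are random variables $\eta_n\ge0$ with $\sum_n\EE\eta_n<\infty$ such that, almost surely, $Z_A\ge e^{-M_A}-\eta_n$ for all $n$ and all $A\in\C_n$ with $\mu(A)>0$.
\end{lemma}

\begin{proof}
Let $\eps=ce^{-h_0n}$ and $L=n^4$, and define
\[
\eta_n=e^{-n}+n(n^{-3}+\eps)+L(n+L)\eps+LC^p\alpha(L)^p.
\]
The expectations are summable because $L\alpha(L)^p=O(n^{-4})$.

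Fix $\omega$ and $A$. The claim is trivial if $M_A\ge n$. Otherwise, split $\{1,\dots,k\}$ into the consecutive, possibly empty, intervals
\[
J_l=\{i:(l-1)n^{-3}\le u_1+\dots+u_i<ln^{-3}\},\qquad1\le l\le L.
\]
By (II), their masses $w_l=\sum_{i\in J_l}u_i$ are at most $n^{-3}+\eps$. Remove the last $n+L$ indices of $J_l$, or all of them if there are fewer. Let $B_l$ be the intersection of the sets $A_i^c$ over the remaining indices.

The coordinates which determine $B_1\cap\dots\cap B_{l-1}$ are separated from those which determine $B_l$ by a gap of length $L$. By (III), factorizing at this gap costs at most $\min\{1,C\alpha(L)\}\le C^p\alpha(L)^p$. Each removed index costs at most $\eps$. Thus
\[
Z_A\ge\prod_{l=1}^L\mu_\omega(B_l)-LC^p\alpha(L)^p-L(n+L)\eps.
\]
Finally $\mu_\omega(B_l)\ge1-w_l\ge e^{-w_l}-w_l^2$. Since $\mu_\omega(B_l)$ and $e^{-w_l}$ lie in $[0,1]$, the product is at least $e^{-M_A}-\sum_lw_l^2\ge e^{-M_A}-n(n^{-3}+\eps)$.
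\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $Z_n$, $M_n$, $T_n$, $k_n$ and $a_n$ be the quantities attached to $A=C^n(y)$. They are defined for $\nu$-almost every $(\omega,y)$. In the decomposition
\[
Z_n-T_n+\eta_n=(Z_n-e^{-M_n}+\eta_n)+(e^{-M_n}-T_n),
\]
both brackets are nonnegative, by Lemma~\ref{lem:lower} and \eqref{eq:tangent}. The $\nu$-integral of the left side equals
\[
\EE\eta_n+\sum_{A\in\C_n,\ \mu(A)>0}\EE[\mu_\omega(A)(Z_A-T_A)],
\]
which is summable in $n$ by Lemmas~\ref{lem:weight} and~\ref{lem:lower}. So both brackets tend to zero $\nu$-almost everywhere, as does $\eta_n$.

The first bracket gives $Z_n-e^{-M_n}\to0$. The second is at least $e^{-t}\varphi(M_n-k_na_n)$, where $\varphi(v)=e^{-v}-1+v$ is convex, nonnegative and vanishes only at $0$. Hence $M_n\to t$, and $Z_n\to e^{-t}$. We pass from rational $t$ to all $t\ge0$ by monotonicity, as before.
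\end{proof}

\end{document}
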